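\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\ff}{\mathsf f}
\newcommand{\fg}{\mathsf g}
\newcommand{\ii}{\mathrm i}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{\bf Multivariate Griffiths polynomials of $q$-Racah type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Griffiths polynomials of $q$-Racah type are constructed in any number $n$ of variables, with one family for each braid on $n+1$ strands. They are bispectral and biorthogonal, and they are orthogonal for a positive weight when the parameters lie in a domain of the unit torus. For permutation braids, the recurrence and difference relations involve only nearest neighbours. The known bivariate polynomials correspond to a single crossing. Every system of Griffiths polynomials on the multinomial distribution is a limit of these families. Relations of longer range cannot be avoided in this limit: for $n\ge3$, a generic Griffiths system has no nearest-neighbour bispectral deformation other than Griffiths systems.
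\end{abstract}

\noindent\textbf{MSC2020 database:} 33D50; 33D80; 20F36

\tableofcontents

\section{Introduction}

Two classical constructions give bispectral orthogonal polynomials on a discrete simplex of dimension $n$. The first, due to Griffiths \cite{Griff}, produces polynomials of Krawtchouk type with $n(n+1)/2$ parameters. They are the matrix elements of $O(n+1)$ in symmetric powers \cite{I12,GVZ}. The second, due to Tratnik \cite{Trat} and to Gasper and Rahman \cite{GR2}, produces nested products of univariate polynomials. It reaches the $q$-Racah level, where bispectrality was proved by Iliev \cite{Iliev}, but it recovers only special Griffiths polynomials.

In two variables, the first construction has been lifted to the Racah level in \cite{GriffithR} and to the $q$-Racah level by Cramp\'e, Frappat, Gaboriaud and Ragoucy \cite{CFGR}. The polynomials of \cite{CFGR} are bispectral and biorthogonal. That paper asks for an extension to $n$ variables, and for versions which are orthogonal.
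\textbf{Our aim is to construct these polynomials for every $n$, and to decide whether the whole Griffiths family can be deformed in this way.}

We attach a family of polynomials to each braid on $n+1$ strands. Theorems \ref{th:pol}, \ref{th:orth} and \ref{th:bisp} give their polynomiality, biorthogonality, orthogonality on the unit torus and bispectrality. Each family has only $n+2$ continuous parameters besides $q$, yet Theorem \ref{th:dense} shows that all Griffiths polynomials are limits as the braid varies. One would like to obtain them from families whose relations involve only nearest neighbours, as happens for $n=2$. Theorem \ref{th:rigid} shows that this is impossible for every $n\geq 3$, whatever the construction.

Several ingredients are known. Recoupling coefficients for planar trees were computed by Scarabotti \cite{Scar}; see also \cite{GIV}. At the Racah level, coefficients for permuted bases were studied by Iliev and Xu \cite{IX} and through the Racah algebra \cite{DBV}. Braid matrices are expressed by $6j$-symbols in \cite{KR}, and we use them on Verma modules as in \cite{JK}. Braids act on the higher rank Askey--Wilson algebra \cite{awn}, which is related to a skein algebra in \cite{CL}. Our bound on the range is a version for Verma modules of the bound on curve operators by intersection numbers \cite{MP,DS}. Unitarity, density and degeneration to a symmetric power are familiar for the Burau and Lawrence--Krammer representations \cite{Squier,Stoi}. Other bivariate functions of $q$-Racah type were recently obtained in \cite{BC}. We know of no earlier form of the rigidity theorem.

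The paper is organized as follows. Section \ref{sec:Rac} arranges the univariate $q$-Racah polynomials into matrices, whose braid relations and range are studied in Section \ref{sec:braid}. The multivariate polynomials and their properties are the subject of Section \ref{sec:Griff}. Section \ref{sec:lim} treats the limit $q\to1$ and Section \ref{sec:rigid} the rigidity theorem. Open questions are collected in Section \ref{sec:out}. The quantum group computations are in Appendix \ref{app}.

\section{Properties of the $q$-Racah polynomials}\label{sec:Rac}

We write $(w)_j=(w;q)_j$ and $(w_1,\dots,w_r)_j=\prod_k(w_k)_j$, and $\qb{s}{y}$ is the $q$-binomial coefficient. Fix $n,N\ge1$. Both the variables and the degree indices lie on the grid
\[
\cS=\{x\in\mathbb Z^n:\ 0\le x_1\le\dots\le x_n\le N\},\qquad x_0=0,\quad x_{n+1}=N,\quad \dot x_k=x_k-x_{k-1}.
\]
The parameters are nonzero complex numbers $q$ and $\mathbf a=(a_0,\dots,a_{n+1})$, with square roots chosen once and for all. Put $A_k=a_0\cdots a_k$ and $\lambda(x;A)=q^{-x}+Aq^{x-1}$. We assume that
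\begin{equation}\label{eq:cond}
q^j\ne1\quad(1\le j\le N),\qquad q^j\prod_{k\in I}a_k\ne1\quad(0\le j\le 2N-2,\ \emptyset\ne I\subset\{0,\dots,n+1\}).
\end{equation}
Then $x\mapsto\lambda(x;A_k)$ is injective on $\{0,\dots,N\}$, and no denominator below vanishes.

\paragraph{Crossing coefficients.}
For $0\le x,y\le s$, define
\begin{multline}\label{eq:B}
B_{y,x}(z,a,b;s)=\qb{s}{y}\,b^{\frac{s-y}2}(-za^{\frac12})^{s-x}q^{\binom s2-\binom x2}
\frac{(aq^{s-y})_y\,(b)_{s-x}}{(zbq^{y-1})_y\,(zaq^{2x})_{s-x}}\\
\times{}_4\phi_3\!\left(\genfrac{}{}{0pt}{}{q^{-y},\ zbq^{y-1},\ q^{x-s},\ q^{1-s-x}/(za)}{b,\ q^{1-s}/a,\ q^{-s}}\,\middle|\,q;q\right).
\end{multline}
The series is the $q$-Racah polynomial of degree $y$ in $\lambda(x;za)$ with parameters $b/q$, $z/q$, $q^{-s-1}$ and $q^{1-s}/(za)$. We also set
\begin{gather}
B^-_{y,x}(z,a,b;s)=\frac{(zb)^y(za)^x}{(zab)^s}\,q^{y(y-1)+x(x-1)-s(s-1)}B_{y,x}(z,a,b;s),\label{eq:Bm}\\
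\varepsilon_x(a,b)=(-1)^x(ab)^{x/2}q^{\binom x2}\frac{(b)_x}{(a)_x},\qquad \varepsilon^-_x(a,b)=\frac1{\varepsilon_x(b,a)}.\label{eq:eps}
\end{gather}

\paragraph{Matrices attached to braids.}
Let $\sigma_0,\dots,\sigma_n$ be the standard generators of the braid group $\cB_{n+2}$. The generator $\sigma_k$ acts on $\mathbf a$ by exchanging $a_k$ and $a_{k+1}$. Define matrices indexed by $\cS\times\cS$ by $G^{\sigma_0}(\mathbf a)=\diag(\varepsilon_{x_1}(a_0,a_1))$ and, for $1\le k\le n$,
\begin{equation}\label{eq:Gk}
G^{\sigma_k}_{i,x}(\mathbf a)=B_{i_k-x_{k-1},\,\dot x_k}\big(A_{k-1}q^{2x_{k-1}},a_k,a_{k+1};x_{k+1}-x_{k-1}\big)\prod_{l\ne k}\delta_{i_l,x_l}.
\end{equation}
For $\sigma_k^{-1}$ use $\varepsilon^-$ and $B^-$ instead. Extend the definition to words by
\[
G^{\alpha\alpha'}(\mathbf a)=G^{\alpha}(\alpha'\mathbf a)\,G^{\alpha'}(\mathbf a).
\]
The reversed word is denoted $\alpha^{\rev}$. The mirror image $\bar\alpha=(\alpha^{\rev})^{-1}$ is obtained by inverting each letter. Finally, put
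\begin{gather}
h_x(\mathbf a)=\prod_{k=1}^{n+1}\frac{(q,\,a_k,\,A_kq^{x_{k-1}+x_k-1})_{\dot x_k}}{(A_{k-1}q^{2x_{k-1}})_{\dot x_k}},\qquad
f_x(\mathbf a)=\prod_{k=1}^{n+1}a_k^{-\dot x_k}q^{-\dot x_k^2},\label{eq:h}\\
\theta_d(\mathbf a)=a_{n+1}^NA_n^{N-d}q^{N(N-1)-d(d-1)},\qquad X_k(\mathbf a)=\diag\big(\lambda(x_k;A_k)\big).\nonumber
\end{gather}

\section{Braid relations for $q$-Racah polynomials}\label{sec:braid}

The identities of this section are continuous in the parameters on the set \eqref{eq:cond}. We therefore prove them for generic parameters, using the modules of Appendix \ref{app}.

\subsection{Duality and symmetry}

Let $\delta=\sigma_n\cdots\sigma_1\sigma_0$ and $\Theta=\delta\delta^{\rev}$, so that $\delta=\Theta\bar\delta$. A star denotes the inversion of $q$, of all the $a_k$ and of their square roots.

\begin{prop}\label{pr:braid}
The matrix $G^\alpha(\mathbf a)$ is invertible and depends only on the braid $\alpha$. Moreover,
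\begin{gather}
G^\Theta(\mathbf a)=\diag(\theta_{x_n}(\mathbf a)),\label{eq:theta}\\
h_i(\alpha\mathbf a)\,G^\alpha_{i,x}(\mathbf a)=h_x(\mathbf a)\,G^{\alpha^{\rev}}_{x,i}(\alpha\mathbf a),\label{eq:dual}\\
G^\alpha_{i,x}(\mathbf a)^*=\frac{f_x(\mathbf a)}{f_i(\alpha\mathbf a)}\,G^{\bar\alpha}_{i,x}(\mathbf a).\label{eq:star}
\end{gather}
\end{prop}
\begin{proof}
Everything except \eqref{eq:star} is contained in Proposition \ref{pr:model}. Relation \eqref{eq:star} is stable under products and inverses, so we check it for $\sigma_k$. We have $(w)_j^*=(-w)^{-j}q^{-\binom j2}(w)_j$. The series in \eqref{eq:B} is balanced, hence invariant, and the prefactor gives
\[
B_{y,x}^*=(a/b)^{s-x-y}q^{2x(s-x)-2y(s-y)}B^-_{y,x},\qquad \varepsilon_x^*=(a/b)^x\varepsilon_x^-.
\]
These factors are the required ratios of the functions $f$.
\end{proof}

\subsection{Range of the conjugated matrices}

A matrix has \emph{range at most $r$ in the $k$th coordinate} if its $(i,x)$ entry vanishes whenever $|i_k-x_k|>r$. A \emph{permutation braid} is a product of positive generators in which two strands cross at most once.

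The group $\cB_{n+2}$ acts on the free group generated by $\gamma_0,\dots,\gamma_{n+1}$ by
\begin{equation}\label{eq:artin}
\sigma_k:\quad\gamma_k\mapsto\gamma_{k+1},\qquad\gamma_{k+1}\mapsto\gamma_{k+1}^{-1}\gamma_k\gamma_{k+1},\qquad \gamma_j\mapsto\gamma_j\quad(j\ne k,k+1).
\end{equation}
Let $r_{k,l}(\alpha)$ be the number of maximal blocks of letters from $\{\gamma_0^{\pm1},\dots,\gamma_k^{\pm1}\}$ in the reduced word for $\alpha(\gamma_0\gamma_1\cdots\gamma_l)$.

\begin{prop}\label{pr:range}
For $1\le k,l\le n$, the matrix $G^\alpha(\mathbf a)X_l(\mathbf a)G^\alpha(\mathbf a)^{-1}$ has range at most $r_{k,l}(\alpha)$ in the $k$th coordinate. If $\alpha$ or $\alpha^{-1}$ is a permutation braid, it has range at most $1$ in every coordinate.
\end{prop}
\begin{proof}
Write $M_{\le k}=M(a_0)\otimes\dots\otimes M(a_k)$. Add on the left a strand carrying the two-dimensional module $V$, and let $\sigma_{-1}$ be the new generator. On $V\otimes M_{\le n+1}$ set
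\[
\tau_j=\sigma_{j-2}\cdots\sigma_0\sigma_{-1}\quad(\tau_0=1),\qquad \gamma_j=\tau_j^{-1}\sigma_{j-1}^2\tau_j .
\]
By the braid relations, conjugation by $\sigma_k$ acts on the $\gamma_j$ as in \eqref{eq:artin}, and $\gamma_0\cdots\gamma_l=\tau_{l+1}^{\rev}\tau_{l+1}$ is the double braiding of $V$ with $M_{\le l}$.

For a word $W$ in the $\gamma_j$, let $C(W)$ be its partial quantum trace over $V$. Then $\alpha C(W)\alpha^{-1}=C(\alpha(W))$. By \eqref{eq:cas}, $C(\gamma_0\cdots\gamma_l)$ acts on the basis $(e_x)$ as a nonzero multiple of $X_l$. It thus suffices to bound the change of $x_k$ produced by a word. This label specifies the isotypic component $M(A_kq^{2x_k})$ of $M_{\le k}$.

If $j>k$, then $\gamma_j$ is the conjugate by $\tau_{k+1}$ of an operator acting trivially on $M_{\le k}$. Now $\tau_{k+1}$ is the braiding of $V$ with $M_{\le k}$, which is natural. Hence $\gamma_j$ preserves $x_k$. A block of letters with $j\le k$ is a module endomorphism of $V\otimes M_{\le k}$. Since $V\otimes M(z)\cong M(zq)\oplus M(z/q)$, it changes $x_k$ by at most $1$. This proves the first claim.

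Let $\alpha$ be a permutation braid, and apply its letters successively to $\gamma_0\cdots\gamma_l$. At each stage the result is the increasing product of the $\gamma_j$ over the set $I$ of current positions of the strands $0,\dots,l$. Indeed, by \eqref{eq:artin} this could only fail when $\sigma_k$ is applied with $k\notin I$ and $k+1\in I$, and those two strands would already have crossed. Thus $r_{k,l}(\alpha)\le1$. Finally, by \eqref{eq:dual}, the transpose of $(G^\alpha)^{-1}X_lG^\alpha$ is diagonally conjugate to $G^{\alpha^{\rev}}X_l(G^{\alpha^{\rev}})^{-1}$, and $\alpha^{\rev}$ is again a permutation braid.
\end{proof}

\section{Griffiths polynomials of $q$-Racah type}\label{sec:Griff}

Let $\cB_{n+1}$ be the subgroup generated by $\sigma_0,\dots,\sigma_{n-1}$. Its matrices preserve the coordinate $i_n$. Hence they commute with $G^\Theta$, and their row $i=0$ is that of the identity matrix. For $\beta\in\cB_{n+1}$, the row $i=0$ of $G^{\beta\delta}$ is therefore
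\begin{equation}\label{eq:g}
g(x)=G^\delta_{0,x}=(-1)^Nq^{\binom N2}a_0^{N/2}\prod_{k=1}^{n+1}a_k^{N-x_k/2}\frac{(a_k)_{\dot x_k}}{(A_{k-1}q^{2x_{k-1}})_{\dot x_k}}\ne0,
\end{equation}
as one sees by putting $y=0$ in \eqref{eq:B}.

\begin{defi}
The \emph{Griffiths polynomials of $q$-Racah type} attached to $\beta\in\cB_{n+1}$ are
\begin{equation}\label{eq:P}
\cP^\beta_i(x)=G^{\beta\delta}_{i,x}(\mathbf a)/g(x),\qquad i,x\in\cS .
\end{equation}
We write $\mathbf a'=\beta\delta\mathbf a$ and $A'_l=a'_0\cdots a'_l$.
\end{defi}

For $\beta=1$, \eqref{eq:P} is a nested product of $n$ univariate $q$-Racah polynomials: these are the polynomials of \cite{GR2}. Each letter $\sigma_k^{\pm1}$ of $\beta$ with $k\ge1$ adds one $q$-Racah factor and one summation. The duality relation of these functions is \eqref{eq:dual} with $\alpha=\beta\delta$.

\begin{rema}[\textbf{Two variables}]
In the notation of \cite{CFGR}, take $n=2$ and $\mathbf a=(qc_4,qc_2,qc_1,qc_3)$, with variable $(x,N-y)$ and index $(i,N-j)$. The entries of $G^{\sigma_1\delta}$ are single sums of three coefficients \eqref{eq:B}. The Sears transformation turns these into the polynomials
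\[
\mathfrak p_i(m;c_1,c_2,c_3;N-j),\qquad\mathfrak p_j(y;c_3,c_0,c_4;N-m),\qquad\mathfrak p_m(x;c_4,c_2,c_1;N-y)
\]
used there. The remaining factors which depend on the summation index $m$ multiply to $(-1)^mq^{-\binom{m+1}2}(c_3/c_1c_2c_4)^{m/2}$. So, up to factors depending only on the index or only on the variable, $\beta=\sigma_1$ gives the functions $\tilde{\mathcal G}_{i,j}$ of \cite{CFGR}. By Theorem \ref{th:orth}, $\beta=\sigma_1^{-1}$ gives their biorthogonal partners, which are the polynomials $\mathcal G_{i,j}$ of that paper.
\end{rema}

\subsection{Polynomiality}

\begin{theo}\label{th:pol}
The function $\cP_i^\beta$ is a polynomial of total degree $i_n$ in $\lambda(x_1;A_1),\dots,\lambda(x_n;A_n)$. For $d\le N$, the $\cP_i^\beta$ with $i_n\le d$ form a basis of the polynomials of degree at most $d$.
\end{theo}
\begin{proof}
First, a polynomial of degree at most $N$ in these quantities which vanishes on $\cS$ is zero. By induction on $n$, it vanishes on the hyperplane containing the points with $x_1=0$. After division by the equation of this hyperplane, it vanishes on the points with $x_1\ge1$. They form a grid of the same kind and of size $N-1$, so we conclude by induction on $N$.

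Since $\delta$ is a permutation braid and $G^\beta$ preserves $i_n$, the matrix $G^{\beta\delta}X_k(G^{\beta\delta})^{-1}$ has range at most $1$ in the last coordinate. Thus $\lambda(x_k;A_k)\cP_i^\beta$ is a combination of the $\cP_{j}^\beta$ with $j_n\le i_n+1$. Starting from $\cP_0^\beta=1$, we find that the polynomials of degree at most $d$ lie in the span of the $\cP_i^\beta$ with $i_n\le d$. Both spaces have dimension $\binom{n+d}n$, so they coincide.
\end{proof}

\subsection{Biorthogonality and orthogonality}

Let $w$ be the multiple of $g(x)^2/h_x(\mathbf a)$ of total mass $1$; the proof below shows that it exists. It is the weight of Gasper and Rahman:
\begin{equation}\label{eq:w}
w(x)\propto\prod_{k=1}^{n+1}\frac{a_k^{-x_k}\,(a_k)_{\dot x_k}}{(q,\,A_{k-1}q^{2x_{k-1}},\,A_kq^{x_{k-1}+x_k-1})_{\dot x_k}} .
\end{equation}

\begin{theo}\label{th:orth}
For every $\beta\in\cB_{n+1}$,
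\begin{equation}\label{eq:bi}
\sum_{x\in\cS}w(x)\,\cP_i^\beta(x)\,\cP_j^{\bar\beta}(x)=\delta_{i,j}\,\frac{\theta_{i_n}(\mathbf a')\,h_0(\mathbf a')}{\theta_0(\mathbf a')\,h_i(\mathbf a')} .
\end{equation}
Suppose in addition that
\begin{equation}\label{eq:alc}
q=e^{2\ii\eta},\qquad a_k=e^{2\ii\phi_k},\qquad \eta>0,\quad\phi_k>0,\quad \phi_0+\dots+\phi_{n+1}+2N\eta<\pi .
\end{equation}
Then \eqref{eq:cond} holds, $w$ is positive, and the polynomials are orthogonal:
\begin{equation}\label{eq:herm}
\sum_{x\in\cS}w(x)\,\cP_i^\beta(x)\,\overline{\cP_j^{\beta}(x)}=\delta_{i,j}\,\frac{f_0(\mathbf a')\,h_0(\mathbf a')}{f_i(\mathbf a')\,h_i(\mathbf a')} .
\end{equation}
\end{theo}
\begin{proof}
We have $\beta\delta\,(\bar\beta\delta)^{\rev}=\beta\Theta\beta^{-1}$, whose matrix is $G^\Theta(\mathbf a')$. By \eqref{eq:theta} and \eqref{eq:dual},
\[
\sum_xG^{\beta\delta}_{i,x}\,G^{\bar\beta\delta}_{j,x}\big/h_x(\mathbf a)=\delta_{i,j}\,\theta_{i_n}(\mathbf a')/h_i(\mathbf a').
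\]
The case $i=j=0$ gives the nonzero total mass, and \eqref{eq:bi} follows.

Under \eqref{eq:alc}, the star is complex conjugation. Relation \eqref{eq:star} and $\bar\delta=\Theta^{-1}\delta$ give
\[
\overline{\cP_j^\beta}=\frac{f_0(\mathbf a')\,\theta_0(\mathbf a')}{f_j(\mathbf a')\,\theta_{j_n}(\mathbf a')}\,\cP_j^{\bar\beta},
\]
which proves \eqref{eq:herm}. Each factor of a Pochhammer symbol in \eqref{eq:w} is $1-e^{2\ii\phi}=-2\ii e^{\ii\phi}\sin\phi$ with $0<\phi<\pi$. The phase of the $k$th term of the product is therefore
\[
(-1)^{\dot x_k}\,a_k^{-x_k}A_{k-1}^{-\dot x_k}\,e^{2\ii\eta(x_{k-1}^2-x_k^2+\dot x_k/2)} .
\]
The product of these phases does not depend on $x$, so $w>0$.
\end{proof}

\subsection{Bispectral property}

\begin{theo}\label{th:bisp}
Let $\beta\in\cB_{n+1}$, $G=G^{\beta\delta}(\mathbf a)$, $R^{(l)}=GX_l(\mathbf a)G^{-1}$ and $S^{(l)}=G^{-1}X_l(\mathbf a')G$. For $1\le l\le n$,
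\begin{align}
\lambda(x_l;A_l)\,\cP_i^\beta(x)&=\sum_{j}R^{(l)}_{i,j}\,\cP_j^\beta(x),\label{eq:rec}\\
\lambda(i_l;A'_l)\,\cP_i^\beta(x)&=\sum_{y}\frac{g(y)}{g(x)}\,S^{(l)}_{y,x}\,\cP_i^\beta(y).\label{eq:diff}
\end{align}
Only terms with $|j_k-i_k|\le r_{k,l}(\beta\delta)$ and $|y_k-x_k|\le r_{k,l}((\beta\delta)^{-1})$ for all $k$ occur. These bounds do not depend on $N$ or on the parameters.

If $\beta$ or $\bar\beta$ is a permutation braid, only terms with $j-i$ and $y-x$ in $\{-1,0,1\}^n$ occur.
\end{theo}
\begin{proof}
The two relations read $GX_l(\mathbf a)=R^{(l)}G$ and $X_l(\mathbf a')G=GS^{(l)}$. The bounds come from Proposition \ref{pr:range}. If $\beta$ is a permutation braid, so is $\beta\delta$, because $\delta$ only carries the strand $0$ across the others and $\beta$ does not involve that strand. If $\bar\beta$ is a permutation braid, then $G$ is a diagonal matrix times $G^{\beta\bar\delta}$, and $\beta\bar\delta$ is the inverse of a permutation braid.
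\end{proof}

\section{Limit to the Griffiths polynomials of Krawtchouk type}\label{sec:lim}

For a matrix $U$ of size $n+1$, let $\Sym^N(U)_{i,x}$ be the coefficient of $\prod_l\zeta_l^{\dot i_l}$ in $\prod_k(\sum_lU_{l,k}\zeta_l)^{\dot x_k}$. Let $p_1,\dots,p_{n+1}>0$ have sum $1$. Let $u_1,\dots,u_n$ be an orthonormal basis, real or complex, of the functions on $\{1,\dots,n+1\}$ with mean zero for $p$. The Griffiths polynomials \cite{Griff} are given by
\begin{equation}\label{eq:K}
\sum_{i\in\cS}K_i(x)\prod_{l=1}^n\zeta_l^{\dot i_l}=\prod_{k=1}^{n+1}\Big(1+\sum_{l=1}^nu_l(k)\zeta_l\Big)^{\dot x_k}.
\end{equation}
Up to diagonal factors, $(K_i(x))$ is $\Sym^N(U)$ for the unitary matrix with rows $\sqrt p\,u_1,\dots,\sqrt p\,u_n,\sqrt p$.

\begin{theo}\label{th:dense}
For any such $p$ and $u$, there are parameters $\mathbf a$, pure braids $\beta_r\in\cB_{n+1}$ and numbers $q_r\to1$ satisfying \eqref{eq:alc} with the following properties. The weight $w$ tends to the multinomial distribution of $\dot x$ with parameters $N$ and $p$. For positive constants $\nu_1,\dots,\nu_n$,
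\[
\lim_{r\to\infty}\ \cP_i^{\beta_r}(x)\prod_{l=1}^n\nu_l^{-\dot i_l/2}=K_i(x),\qquad i,x\in\cS .
\]
\end{theo}
\begin{proof}
For $N=1$, identify $x\in\cS$ with the index $k$ such that $\dot x_k=1$. The matrix $G^\alpha$ for $N=1$ does not depend on $q$; call it $U^\alpha$. In the factorization $B=J'^{-1}\check RJ$ of Appendix \ref{app}, formulas \eqref{eq:R} and \eqref{eq:J} show that each factor tends, as $q\to1$, to the $s$th symmetric power of its value at $s=1$. Also $\varepsilon_x\to\varepsilon_1^x$. Hence $G^\alpha\to\Sym^N(U^\alpha)$ for fixed $\alpha$ and $\mathbf a$. It follows that $\cP^\beta_i$ tends to the polynomial \eqref{eq:K} built on the functions $u_l^\beta$, where $u^\beta_1,\dots,u_n^\beta$ are the polynomials $\cP^\beta$ of degree $1$ for $N=1$.

By \eqref{eq:w}, the weight tends to the multinomial distribution with probabilities proportional to
\[
\frac1{1-A_{k-1}}-\frac1{1-A_k}=\frac\ii2\,(\cot\Phi_{k-1}-\cot\Phi_k),\qquad \Phi_k=\phi_0+\dots+\phi_k .
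\]
Choose $\Phi_k\in(0,\pi)$ with $\cot\Phi_k=c-p_1-\dots-p_k$. Then these probabilities are the $p_k$, and \eqref{eq:alc} holds for small $\eta$. The angles $\Phi_{k+1}-\Phi_{k-1}$ are nonconstant analytic functions of the real number $c$. We may thus arrange that none of the $a_ka_{k+1}$, $1\le k\le n$, is a root of unity.

For a pure braid $\beta$, Theorem \ref{th:orth} with $N=1$ shows that the $u_l^\beta$ are orthogonal, have mean zero, and have squared norms $\nu_l$ independent of $\beta$. Let $\Gamma$ be the group formed by the blocks $i_n=1$ of the matrices $G^\beta(\delta\mathbf a)$ for $N=1$ and $\beta$ pure. These blocks send $(u^1_l)$ to $(u_l^\beta)$, so $\Gamma$ lies in a unitary group $U(n)$. By a diagonal argument, it remains to prove that $\Gamma$ is dense in it.

The group $\Gamma$ acts on the singular vectors of level $1$ in $M(a_1)\otimes\dots\otimes M(a_{n+1})$. A basis consists of the vectors $s_k$, $1\le k\le n$, obtained by placing \eqref{eq:sing} with $j=1$ in the factors $k$ and $k+1$. The bilinear form of Appendix \ref{app} is nondegenerate on this space, and $(s_k,s_l)\ne0$ exactly when $|k-l|\le1$. The braid $\sigma_{k-1}^2$ multiplies $s_k$ by $a_ka_{k+1}$ and fixes its orthogonal complement. Its powers are dense in a circle. So the complexified Lie algebra of the closure of $\Gamma$ contains $E_{k,k}$, where $E_{k,l}=s_k\,(s_l,\cdot\,)$.

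The commutator $[E_{k,k},E_{k+1,k+1}]$ gives $E_{k,k+1}-E_{k+1,k}$. A further commutator with $E_{k,k}$ gives $E_{k,k+1}+E_{k+1,k}$. For $k<l$, we have $[E_{k,l},E_{l+1,l+1}]=(s_l,s_{l+1})E_{k,l+1}$, and similarly for $E_{l+1,k}$. We obtain all of $\mathfrak{gl}_n$, so the closure is $U(n)$.
\end{proof}

\section{Rigidity in three or more variables}\label{sec:rigid}

Theorem \ref{th:dense} gives no bound on the range of the relations as the braid varies. We now show that range $1$ cannot be achieved in general.

\begin{defi}
A \emph{nearest-neighbour system} consists of an invertible matrix $G$ indexed by $\cS\times\cS$ and nonconstant functions $\lambda_k,\mu_k:\{0,\dots,N\}\to\CC$, $1\le k\le n$, such that all the matrices
\[
G\diag(\lambda_k(x_k))\,G^{-1},\qquad G^{-1}\diag(\mu_k(i_k))\,G
\]
have range at most $1$ in every coordinate. It is \emph{of Krawtchouk type} if the $\lambda_k$ and $\mu_k$ are affine and $G=D\Sym^N(U)D'$, with $D$ and $D'$ diagonal and $U\in GL_{n+1}(\CC)$.
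\end{defi}

The Tratnik polynomials, the polynomials of \cite{GriffithR,CFGR} and our families attached to permutation braids are nearest-neighbour systems. So is every $\Sym^N(U)$ with $U$ invertible and affine eigenvalues. Rescaling the rows and columns of $G$ preserves the definition.

\begin{theo}\label{th:rigid}
Let $n\ge3$ and $N\ge2$. There is a Zariski open set $\mathcal U\subset GL_{n+1}(\CC)$, meeting $O(n+1,\mathbb R)$ in a dense subset, with the following property. For $U\in\mathcal U$, every nearest-neighbour system whose matrix is close enough to $\Sym^N(U)$ is of Krawtchouk type.
\end{theo}

In particular, generic Griffiths polynomials in $n\ge3$ variables are not limits of nearest-neighbour systems on a Racah or $q$-Racah lattice, whether orthogonal or not. The bound on $n$ is sharp: the bivariate Griffiths polynomials are limits of systems of Racah type \cite{GriffithR}.

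\subsection{Symbols}

Put $m=n+1$ and $E=\CC^m$. Let $(e_c)$ be the canonical basis and $e'_c=U^{-1}e_c$. Let $\mathsf x_k$ and $\mathsf y_k$ be the operators on $\Sym^NE$ which count the factors of index at most $k$ in these two bases.

An operator on $\Sym^NE$ has \emph{order at most $d$} if it is a combination of products of at most $d$ elements of $\mathfrak{gl}(E)$. We use the standard description of this filtration, which reflects the decomposition of $\Sym^NE\otimes\Sym^NE^*$ into $N+1$ irreducible modules. Every operator has order at most $N$. For $d\le N$, the $d$th quotient is, as a $GL(E)$-module, the space $V_d$ of functions of bidegree $(d,d)$ on the irreducible quadric
\[
Q=\{(u,\xi)\in E\times E^*:\ \langle\xi,u\rangle=0\}.
\]
The symbol of a product of elements $Y\in\mathfrak{gl}(E)$ is the product of the functions $\langle\xi,Yu\rangle$.

In this section $x_k$ and $y_k$ denote the symbols of $\mathsf x_k$ and $\mathsf y_k$. They equal $\sum_{c\le k}u_c\xi_c$ in the coordinates of the respective bases. The \emph{$x_k$-degree} of a monomial in the coordinates of $(e_c)$ is its number of factors $u_c$ with $c\le k$, minus its number of factors $\xi_c$ with $c\le k$. The symbol of an operator of range at most $1$ has all its $x_k$-degrees in $\{-1,0,1\}$.

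Let $V_x^-$ and $V_x^+$ be the subspaces of $V_d$ where all the $x_k$-degrees are $\le0$ and $\ge0$, respectively. Their intersection $I_x$ is the space of forms of degree $d$ in $x_1,\dots,x_n$. Define $y_k$-degrees, $V_y^\pm$ and $I_y$ in the same way from $(e'_c)$. Let $D_l$ be the operator which multiplies a monomial by its $y_l$-degree. Up to sign, it is induced by the commutator with $\mathsf y_l$.

Let $F_k$ be the span of $e_1,\dots,e_k$ and $L_k=F_k\times F_k^\perp\subset Q$. For $H\in V_d$,
\begin{equation}\label{eq:order}
\text{the $x_k$-degrees of $H$ are $\le r$}\iff\text{$H$ vanishes to order at least $d-r$ along $L_k$.}
\end{equation}
Indeed, a monomial of $x_k$-degree $r$ contains exactly $d-r$ factors that vanish on $L_k$. For the converse, multiply these coordinates by $\tau$, which preserves $Q$, and let $\tau\to0$. Vanishing near a generic point of $L_k$ is enough.

We say that a property holds for \emph{generic $U$} if it holds on a Zariski open set which meets $O(m,\mathbb R)$ densely. For a Zariski open condition, one example in each component of $O(m,\mathbb R)$ suffices. In our examples, changing the sign of a basis vector passes to the other component.

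\subsection{The linearized problem}

\begin{lemm}\label{le:A}
Let $m\ge4$, $d\ge2$, and let $U$ be generic. Suppose that $H\in V_d$ and $b_1,\dots,b_n\in\CC$ are such that, for all $k$ and $l$, the $x_k$-degrees of $D_lH+b_ly_l^d$ are at most $1$. Then $b=0$ and $H\in I_y+V_x^-$.
\end{lemm}
\begin{proof}
The pairs with $b=0$ and $H\in I_y+V_x^-$ are always solutions. If no coordinate of $e_1$ in the basis $(e'_c)$ vanishes, the $y_l$ are linear coordinates on $\{e_1\}\times F_1^\perp$. Since $V_x^-$ vanishes there, the sum $I_y+V_x^-$ is direct and has constant dimension. The lemma is thus a condition of maximal rank, and it suffices to verify it in one example. By \eqref{eq:order} it depends only on the position of the flag $(F_k)$, and every real flag has an orthonormal basis.

We use the coordinates of $(e'_c)$. Take real nodes $z_1<\dots<z_m$ and put $\omega_c=\prod_{c'\ne c}(z_c-z_{c'})^{-1}$, so that $\sum_c\omega_cz_c^j=0$ for $j\le m-2$. Let $F_k$ consist of the values at the nodes of the polynomials of degree less than $k$. Then $L_k$ is parametrized by pairs of polynomials:
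\[
u_c=\ff(z_c),\qquad\xi_c=\omega_c\,\fg(z_c),\qquad\deg\ff<k,\quad\deg\fg<m-k .
\]
On $L_k$, the vector $T=(u_c\xi_c)_c$ is linearly equivalent to the product $\ff\fg$. Where no $u_c$ vanishes, $\varphi_c=\log u_c$ and $T$ (subject to $\sum_cT_c=0$) are local coordinates on $Q$, and $D_l=\sum_{c\le l}\partial/\partial\varphi_c$. Put
\[
\mathcal F=H+\sum_{l=1}^nb_l\,y_l^d\,(\varphi_l-\varphi_{l+1}).
\]
This function is invariant under the scaling $(u,\xi)\mapsto(\tau u,\xi/\tau)$, and $D_l\mathcal F=D_lH+b_ly_l^d$. By \eqref{eq:order}, every $\partial\mathcal F/\partial\varphi_c$ vanishes to order $d-1$ along every $L_k$. After subtracting an element of $I_y$ from $H$, we have $\mathcal F=H=0$ on $L_1$.

\smallskip
\emph{Step 1: if $\mathcal F=0$ on $L_k$, then $\mathcal F|_{L_{k+1}}$ vanishes to order $2d-1$ along $L_k\cap L_{k+1}$.}
Work near a point of the intersection where $\ff$ and $\fg$ are coprime, of degrees exactly $k-1$ and $m-k-2$, and where no $u_c$ vanishes. On both $L_k$ and $L_{k+1}$, the kernel of the differential of $(\ff,\fg)\mapsto\ff\fg$ reduces to the scaling. Modulo scaling, these spaces are therefore graphs $\varphi=\psi(T)$ and $\varphi=\psi'(T)$. The graphs agree where the coefficient $\ell(T)$ of $z^{m-2}$ in $\ff\fg$ vanishes, so $\psi'-\psi=\ell\,v(T)$ with $v$ analytic. The analytic function $\partial_\tau\mathcal F(\psi(T)+\tau v(T),T)$ is divisible by $\tau^{d-1}$ and by $(\tau-\ell)^{d-1}$, hence by their product. Integrating from $\tau=0$ to $\tau=\ell$ shows that $\mathcal F(\psi'(T),T)$ is divisible by $\ell^{2d-1}$.

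\smallskip
\emph{Step 2: an integral obstruction.}
On $L_2$ take $\ff=1+sz$. By Step 1, $\mathcal F=s^{d+1}K(\fg)+O(s^{d+2})$, because $2d-1\ge d+1$. This holds for generic $\fg$, hence for all $\fg$ of degree at most $m-3$. The term $H$ has degree at most $d$ in $s$ and does not contribute to $K$. Using $\varphi_l-\varphi_{l+1}=-\int_{z_l}^{z_{l+1}}s\,dz/(1+sz)$, we find
\begin{equation}\label{eq:obst}
K(\fg)=-\sum_{l=1}^nb_l\int_{z_l}^{z_{l+1}}\Big(\sum_{c\le l}\omega_c\,\fg(z_c)(z_c-z)\Big)^d dz .
\end{equation}
Now take $\fg=(1+rz)\fg_0$ with $\deg\fg_0\le m-4$. Then $T$ is symmetric in $s$ and $r$. At $s=r$, the vector $\partial_s-\partial_r$ is thus a combination of the $\partial/\partial\varphi_c$, and it annihilates $\mathcal F$. The coefficient of $s^d$ in this identity gives $K(\fg_0)=0$.

\smallskip
\emph{Step 3: $b=0$.}
Let $2\le c\le n$. At the point $\ff=z-z_c$, $\fg=(z-z_c)\fg_0$ of $L_2$, we have $u_c=\xi_c=0$. Hence $D_cH=D_{c-1}H$ and $y_c=y_{c-1}$ there, and the hypothesis gives $(b_c-b_{c-1})y_c^d=0$. Choose $\fg_0$ nonzero at exactly four nodes, among them $z_{c-1}$, $z_c$ and $z_{c+1}$. Exactly three of the $T_{c'}$ are then nonzero. Their sum is zero and they lie on both sides of $c$, so $y_c\ne0$. Thus all the $b_l$ are equal.

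Next choose $\fg_0$ nonzero exactly at $z_1,\dots,z_4$. By Step 2, $b_1\int S^d=0$, where
\[
S(z)=\sum_{c:\ z_c<z}\omega_c\,\fg_0(z_c)(z_c-z).
\]
The function $S$ is continuous and piecewise linear. Since $\sum_c\omega_c\fg_0(z_c)z_c^j=0$ for $j\le2$, it is supported on $[z_1,z_4]$ and has integral zero. Normalizing $S(z_2)=1$, we get $S(z_3)=-(z_3-z_1)/(z_4-z_2)$. As $z_4\to\infty$ with $z_1,z_2,z_3$ fixed, $\int S^d$ tends to $(z_3-z_1)/(d+1)\ne0$. We fix the nodes with $z_4$ large, and obtain $b=0$.

\smallskip
\emph{Step 4: $H\in V_x^-$.}
Now $\mathcal F=H$. If $H=0$ on $L_k$, Step 1 shows that $H|_{L_{k+1}}$ is divisible by the $(2d-1)$th power of the coefficient of $z^k$ in $\ff$. As it has degree $d$ in $\ff$, it is zero. So $H$ vanishes on every $L_k$. Near a generic point, $L_k$ is a graph over $T$ modulo scaling, and the $\varphi$-derivatives of $H$ vanish on it to order $d-1$. Hence $H$ vanishes to order $d$, and \eqref{eq:order} applies.
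\end{proof}

Reversing the order of a basis, or exchanging the two bases, gives the same lemma with $V_x^+$, $V_y^-$ or $V_y^+$ in the role of $V_x^-$.

\begin{lemm}\label{le:B}
For $d\ge2$ and generic $U$,
\[
(I_y+V_x^-)\cap(I_x+V_y^-)\cap(I_x+V_y^+)=I_x+I_y .
\]
\end{lemm}
\begin{proof}
Let $H$ belong to the left-hand side. Modulo $I_y$ we may assume that $H\in V_x^-$. Modulo $I_x$, it is then congruent to some $\hat H\in V_x^-\cap V_y^+$ and to some $\check H\in V_x^-\cap V_y^-$. We show that $\hat H=0$.

For generic $U$ there are bases with $\hat e_{k+1}=e_{k+1}+\hat\rho_ke_k+\cdots$ and $\check e_{k+1}=e_{k+1}+\check\rho_ke_k+\cdots$ in $F_{k+1}$, such that the first $k$ coordinates of $\hat e_{k+1}$ and the last $k$ coordinates of $\check e_{k+1}$ in the basis $(e'_c)$ vanish. By \eqref{eq:order}, the spaces $V_x^-$ and $V_y^\pm$ depend only on the corresponding flags. So all the degrees of $\hat H$ relative to $(\hat e_c)$ are zero, and likewise for $\check H$. This means that $\hat H=\hat P(\hat x_1,\dots,\hat x_n)$ and $\check H=\check P(\check x_1,\dots,\check x_n)$ for forms $\hat P,\check P$ of degree $d$. In the coordinates of $(e_c)$,
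\[
\hat x_k=x_k-\hat\rho_k\,u_{k+1}\xi_k+(\text{terms }u_{c'}\xi_c\text{ with }c'\ge c+2),
\]
and similarly for $\check x_k$.

In $\hat H-\check H\in I_x$, take the components whose $x_k$-degree is $-1$ or $-2$ and whose other degrees are zero. Since $Q$ is irreducible and the $x_k$ are algebraically independent, we get
\[
\partial_k\check P=t_k\,\partial_k\hat P,\qquad\partial_k^2\check P=t_k^2\,\partial_k^2\hat P,\qquad t_k=\hat\rho_k/\check\rho_k .
\]
Hence $(t_j-t_k)\partial_j\partial_k\hat P=0$ and $(t_k^2-t_k)\partial_k^2\hat P=0$. If the $t_k$ are distinct and different from $0$ and $1$, all second derivatives of $\hat P$ vanish, and $\hat P=0$.

It remains to realize this open condition by an orthogonal matrix. Take for $(e_c)$ the orthonormal polynomials for the masses $\epsilon^{c^2}$ at nodes $z_1<\dots<z_m$, and for $(e'_c)$ the normalized indicator functions of the nodes. Let $Z_k$ be the sum of the zeros of the polynomial of degree $k$. Comparing subleading coefficients gives
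\[
t_k=\frac{Z_k-z_1-\dots-z_k}{Z_k-z_{m-k+1}-\dots-z_m}.
\]
By Heine's formula, $Z_k$ is the average of $\sum_{c\in I}z_c$ over the subsets $I$ of size $k$, with weights $\prod_{c\in I}\epsilon^{c^2}\prod_{c<c'\in I}(z_c-z_{c'})^2$. So $t_k\sim-C_k\epsilon^{2k+1}$ with $C_k>0$ as $\epsilon\to0$, and small $\epsilon$ gives the example.
\end{proof}

\subsection{Proof of Theorem \ref{th:rigid}}

Let $\mathcal U$ be the set where Lemma \ref{le:A}, its three variants and Lemma \ref{le:B} hold for $2\le d\le N$. Take $U\in\mathcal U$ and $G_0=\Sym^N(U)$. The range conditions define an algebraic set $\mathcal Z$ of triples $(G,\lambda,\mu)$, which contains the point $o=(G_0,\mathrm{id},\mathrm{id})$. Write a first-order deformation as $G=G_0(1+\epsilon\mathsf H)$, $\lambda_k=\mathrm{id}+\epsilon\lambda^1_k$, $\mu_k=\mathrm{id}+\epsilon\mu^1_k$, where $\lambda_k^1$ and $\mu_k^1$ are polynomials of degree at most $N$. The linearized equations say that the operators
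\begin{equation}\label{eq:lin}
[\mathsf y_l,\mathsf H]+\mu^1_l(\mathsf y_l)\qquad\text{and}\qquad[\mathsf H,\mathsf x_k]+\lambda^1_k(\mathsf x_k)
\end{equation}
have range at most $1$, in the monomial bases of $(e_c)$ and of $(e'_c)$ respectively.

Let $d$ be the largest of the order of $\mathsf H$ and the degrees of the $\lambda^1_k$ and $\mu^1_l$. Suppose that $d\ge2$, and take symbols in \eqref{eq:lin}. Lemma \ref{le:A} and its variants show that the coefficients of degree $d$ of the $\lambda_k^1$ and $\mu_l^1$ vanish. Together with Lemma \ref{le:B}, they show that the symbol of $\mathsf H$ lies in $I_x+I_y$. Polynomials in the $\mathsf x_k$ and polynomials in the $\mathsf y_l$ are themselves solutions, with $\lambda^1=\mu^1=0$. Subtracting them lowers $d$.

By induction, $\lambda_k^1$ and $\mu^1_l$ are affine, and $\mathsf H$ is the sum of an element of $\mathfrak{gl}(E)$, a polynomial in the $\mathsf x_k$ and a polynomial in the $\mathsf y_l$. So every solution of \eqref{eq:lin} is tangent to the family of systems of Krawtchouk type. By the implicit function theorem, $\mathcal Z$ is contained near $o$ in a manifold whose tangent space is the solution space of \eqref{eq:lin}. The parametrization of the systems of Krawtchouk type is a submersion into this manifold. Its image therefore contains a neighbourhood of $o$ in $\mathcal Z$.

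Finally, consider a sequence of nearest-neighbour systems whose matrices tend to $G_0$. By affine changes, normalize each $\lambda_k$ and $\mu_k$ to vanish at $0$ and to have maximum modulus $1$. Along a subsequence they converge to nonconstant functions. The limits solve \eqref{eq:lin} with $\mathsf H=0$, so they are affine. After rescaling, the subsequence tends to $o$, and its terms are eventually of Krawtchouk type. This proves the theorem.\qed

\section{Outlook}\label{sec:out}

Theorem \ref{th:rigid} is local and concerns generic $U$. It does not classify the special matrices $U$ which admit a nearest-neighbour deformation to a nonlinear lattice. Permutation braids provide such matrices, and a full list would be a step towards a multivariate Leonard theorem.

The orthogonality \eqref{eq:herm} is Hermitian and requires $|q|=1$. For real $q$ and a general braid we have proved only biorthogonality, so the existence of orthogonal analogues for real $q$, asked in \cite{CFGR}, is not settled here. We also do not know whether every bispectral basis of polynomials for the weight \eqref{eq:w}, with relations of range bounded independently of $N$, comes from a braid and a coupling tree.

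\appendix
\section{Representations of the quantum algebra}\label{app}

In this appendix $q$ is not a root of unity, and no nonempty product of distinct $a_k$ lies in $q^{\mathbb Z}$.

\subsection{Verma modules}

We use $U_{q^{1/2}}(\mathfrak{sl}_2)$, with generators $F$, $\kappa=K^{-1}$ and a multiple $\mathsf e$ of $K^{-1}E$. The coproduct is
\[
\Delta F=F\otimes1+\kappa\otimes F,\qquad\Delta\mathsf e=\mathsf e\otimes1+\kappa\otimes\mathsf e,\qquad\Delta\kappa=\kappa\otimes\kappa .
\]
The Verma module $M(a)$ of highest weight $\Lambda$, where $a=q^{-\Lambda}$, has a basis $(v_j)_{j\ge0}$ with
\[
Fv_j=v_{j+1},\qquad \mathsf ev_{j+1}=(1-q^{j+1})(1-aq^j)v_j,\qquad \mathsf ev_0=0,\qquad\kappa v_j=a^{1/2}q^jv_j .
\]
The level of a tensor product of basis vectors is the sum of their indices. For the bilinear form $(v_i,v_j)=\delta_{i,j}(q,a)_j$ and its tensor products, $\mathsf e$ and $F$ are adjoint.

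We use the following standard facts \cite{Kassel,KR,JK}. The universal $R$-matrix gives a natural braiding on tensor products of these modules and of the two-dimensional module $V$. The partial quantum trace over $V$ of the double braiding of $V$ with $M(Aq^{2x})$ is the Casimir eigenvalue
\begin{equation}\label{eq:cas}
q^{(\Lambda+1)/2}+q^{-(\Lambda+1)/2}=(q/A)^{1/2}\lambda(x;A),\qquad q^{-\Lambda}=Aq^{2x}.
\end{equation}
The braiding $M(a)\otimes M(b)\to M(b)\otimes M(a)$, for highest weights $\Lambda$ and $\Lambda'$, is $q^{\Lambda\Lambda'/4}\check R$, where
\begin{equation}\label{eq:R}
\check R(v_i\otimes v_j)=\sum_{r=0}^ia^{j/2}b^{(i-r)/2}q^{(i-r)j}\qb ir(aq^{i-r})_r\;v_{j+r}\otimes v_{i-r}.
\end{equation}
We let braids act on products of Verma modules through $\check R$.

One has $M(a)\otimes M(b)=\bigoplus_{j\ge0}M(abq^{2j})$. The $j$th summand is generated by the singular vector, that is, the vector killed by $\mathsf e$,
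\begin{equation}\label{eq:sing}
\sum_{r=0}^j(-1)^ra^{r/2}q^{\binom r2}\qb jr\frac{(bq^{j-r})_r}{(a)_r}\;v_r\otimes v_{j-r}.
\end{equation}
By the $q$-Vandermonde sum, its square for the bilinear form is $(q,b,abq^{j-1})_j/(a)_j$. Apply these embeddings successively from the left, with $j=\dot x_1,\dots,\dot x_{n+1}$. This gives an orthogonal basis $(e_x)_{x\in\cS}$ of the singular vectors of level $N$ in $M(a_0)\otimes\dots\otimes M(a_{n+1})$, with $(e_x,e_x)=h_x(\mathbf a)$.

\subsection{Matrices of the braids}

\begin{prop}\label{pr:model}
The matrix of a braid $\alpha$ in the bases $(e_x)$ is $G^\alpha(\mathbf a)$. Relations \eqref{eq:theta} and \eqref{eq:dual} hold.
\end{prop}
\begin{proof}
By \eqref{eq:R},
\[
\big(\check R(v_i\otimes v_j),\,v_{j+r}\otimes v_{i-r}\big)=a^{j/2}b^{(i-r)/2}q^{(i-r)j}\,(q,a)_i\,(q,b)_{j+r}/(q)_r .
\]
This is symmetric under $(a,i,j)\leftrightarrow(b,j+r,i-r)$. So the adjoint of $\alpha$ is $\alpha^{\rev}$, which gives \eqref{eq:dual} once the matrices are identified.

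Comparing the coefficients of $v_0\otimes v_j$ shows that $\check R$ sends \eqref{eq:sing} to $\varepsilon_j(a,b)$ times the corresponding vector of $M(b)\otimes M(a)$. This treats $\sigma_0^{\pm1}$, and shows that the double braiding has eigenvalue $(ab)^jq^{j(j-1)}$. The braid $\Theta$ is the double braiding of the last factor with the product of the others. On the summand $M(A_nq^{2x_n})$, the normalization of $\check R$ contributes a further factor $a_{n+1}^{x_n}$. Taking $a=A_nq^{2x_n}$, $b=a_{n+1}$ and $j=N-x_n$ gives \eqref{eq:theta}.

By naturality, the action of $\sigma_k^{\pm1}$ for $k\ge1$ reduces to that of $\sigma_1^{\pm1}$ on the singular vectors of level $s$ in $M(z)\otimes M(a)\otimes M(b)$, with the arguments shown in \eqref{eq:Gk}. Consider the component of $e_x$ whose first factor is $v_0$. By \eqref{eq:sing}, it is $v_0\otimes\sum_{i\ge x}J_{i,x}\,v_i\otimes v_{s-i}$, where
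\begin{equation}\label{eq:J}
J_{i,x}=\frac{c_i/c_x}{(q,\,zaq^{2x})_{i-x}},\qquad c_i=\frac{(-za^{1/2})^iq^{\binom i2}}{(q,b)_{s-i}} .
\end{equation}
The matrix of $\sigma_1$ is therefore $J'^{-1}\check RJ$, where $J'$ is $J$ with $a$ and $b$ exchanged. The Bailey inversion \cite{Bress} reads
\[
(J^{-1})_{x,i}=\frac{c_x}{c_i}\,\frac{(-1)^{x-i}q^{\binom{x-i}2}}{(q,\,zaq^{x+i-1})_{x-i}}\qquad(i\le x).
\]
Multiply $J'^{-1}$ by \eqref{eq:R}, and use $\sum_l\qb Ll(t)_l\,t^{L-l}=1$ with $L=y-j$ and $t=zbq^{y+j-1}$. This gives
\[
(J'^{-1}\check R)_{y,s-j}=\frac{a^{j/2}b^{(s-y)/2}q^{j(s-y)}\,(q,a)_{s-j}}{(q,a)_{s-y}\,(q,\,zbq^{y+j-1})_{y-j}}\qquad(0\le j\le y),
\]
and zero for $j>y$. Now multiply by $J_{s-j,x}$ and sum over $j$. The term $j=0$ is the prefactor in \eqref{eq:B}. The ratio of the $j$th term to it is
\[
q^j\,\frac{(q^{-y},\,zbq^{y-1},\,q^{x-s},\,q^{1-s-x}/(za))_j}{(q,\,b,\,q^{1-s}/a,\,q^{-s})_j}.
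\]
The sum is thus $B_{y,x}$. Finally, $\sigma_1^{-1}=\sigma_0^2\,\sigma_1\,(\sigma_1\sigma_0^2\sigma_1)^{-1}$. The two outer factors are the diagonal matrices computed above, and we obtain \eqref{eq:Bm}.
\end{proof}

\end{document}
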